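\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eu}{\widehat{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Particles, holes and framed sheaves]{Particles, holes and the geometric
boson-fermion correspondence for framed sheaves}
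\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C05, 17B69}

\begin{abstract}
Licata and Savage showed that Chern classes of natural vector bundles on
products of moduli spaces of framed rank $r$ sheaves on $\mathbb{P}^2$ act on
equivariant cohomology as the $r$-colored Clifford and Heisenberg algebras. We
give a short proof of both statements. We index the torus weights of the bundles
by pairs consisting of a particle and a hole. In every non-zero matrix
coefficient the weights then cancel in pairs, leaving a sign for the fermions and
a sign and one weight for the bosons.
\end{abstract}

\maketitle

\section*{Introduction}

The boson-fermion correspondence places an action of a Heisenberg algebra and an
action of a Clifford algebra on the same Fock space. Both actions are elementary
when basis vectors are drawn as configurations of particles on the integers. A
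fermion creates or destroys a particle, and a boson moves one.

Fock space also arises in geometry. Nakajima \cite{Nak99} and Grojnowski
\cite{Gro96} found it in the cohomology of Hilbert schemes of points, and
Vasserot \cite{Vas01} treated the equivariant cohomology of the Hilbert schemes
of the plane. Savage \cite{Sav06} and Licata \cite{Lic07} then used torus fixed
points to bring in the fermionic side. Finally, Licata and Savage
\cite[Theorems~3.6 and~3.14]{LS10} obtained both actions, in every rank $r$,
from the Chern classes of one family of vector bundles $\K$ on products of moduli
spaces of framed sheaves. Their construction was extended to other realizations
of the basic representation of $\widehat{\mathfrak{gl}}_r$ by Lemay \cite{Lem14}.

By localization, the theorems of Licata and Savage amount to the evaluation of
certain ratios of products of relative hook lengths. In \cite{LS10} this is done
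by two separate case analyses on Young diagrams, one removing rows repeatedly and
the other cutting a diagram into four regions along a border strip. Other
approaches to these products are known. Carlsson and Okounkov \cite{CO12}
identify the rank one Euler classes with vertex operators, using Nakajima
operators, Jack polynomials and an induction on $\mathbb{P}^1\times\mathbb{P}^1$.
Carlsson \cite{Car10} recovers the rank one fermions as renormalized limits of
correspondences between finite Grassmannians. Gavrylenko and Marshakov
\cite{GM16} match the products, up to sign, with matrix coefficients of vertex
operators by means of Wick's theorem and the Cauchy determinant.

In this paper we prove both theorems, in all ranks and with all signs, by one
cancellation. When two charges differ by at most one, the non-zero weights in the
rank one fiber of $\K$ are distances from a particle of one configuration down to
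a hole of the other, and the zero weights count unmatched particles
(Lemma~\ref{lem:weights}). The count of zero weights shows at once which matrix
coefficients vanish. In the others, the two configurations have the same holes
with at most two exceptions, so nearly all weights cancel against tangent
weights. The argument needs no induction, limit, vertex operator identity or
analysis of Young diagrams.

We start from the defining complex of $\K$ and assume neither the results of
\cite{LS10} nor the known formula for the weights of $\K$. The inputs are the
localization theorem, the description of the torus fixed points, and textbook
facts on partitions and Schur functions. Several ideas are borrowed. The series
\eqref{eq:series}, and its use together with duality to obtain the hook formula,
come from \cite[Lemma~6]{CO12}. Its reading in terms of particles and holes is in
\cite{Car10}, and the passage from rank one to rank $r$ is an additive form of
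the one in \cite{LS10}. What we add is the finite formula of
Lemma~\ref{lem:weights}(b) and the cancellation in
Proposition~\ref{prop:rank-one}.

Section~\ref{sec:fock} recalls the Fock spaces and Section~\ref{sec:moduli} the
moduli spaces. The geometric operators are defined, and the two theorems stated,
in Section~\ref{sec:operators}. The proof is given in Section~\ref{sec:proof},
and Section~\ref{sec:remarks} contains two closing remarks.

\section{Fock spaces} \label{sec:fock}

Throughout, $r\ge 1$ is fixed and colors $l,\alpha,\beta$ lie in
$\{1,\dots,r\}$. We regard a partition $\lambda$ as the set of boxes $(i,j)$ with
$1\le j\le\lambda_i$, and write $\lambda'$ for its transpose.

\subsection{Bosonic Fock space}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions and let
$B=\Lambda\otimes\C[q,q^{-1}]$. Give $B$ the bilinear form for which the elements
$q^cs_\lambda$ are orthonormal, where $s_\lambda$ is the Schur function. Set
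\[
  p(n)=\frac{\partial}{\partial p_n},\quad p(-n)=\frac{p_n}{n}\quad (n>0),
  \qquad p(0)=q\frac{\partial}{\partial q}.
\]
Then $p(n)$ and $p(-n)$ are adjoint \cite[I.5, Example~3]{Mac95}. On
$\mathbf{B}=B^{\otimes r}$, let $p^l(n)$ act as $p(n)$ in the $l$th factor. These
operators satisfy
\begin{equation} \label{eq:heis}
  [p^k(n),p^l(0)]=0,\qquad
  [p^k(m),p^l(n)]=\tfrac1m\,\delta_{m,-n}\delta_{k,l}\id\quad(m\ne0).
\end{equation}
Thus $\mathbf{B}$ is a module for the \emph{$r$-colored oscillator algebra}
$\mathfrak{s}$, the Lie algebra with these brackets and a central element in
place of $\id$. Let $\mathbf{B}^\bc_n$ be the part with degrees
$\bc=(c^1,\dots,c^r)$ in the variables $q$ and total degree $n$ in
$\Lambda^{\otimes r}$.

\subsection{Fermionic Fock space}

A \emph{semi-infinite monomial} $I=i_1\wedge i_2\wedge\cdots$ is a sequence
\[
  i_k=c+\lambda_k-k+1\qquad(k\ge1),
\]
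where $c=c(I)$ is an integer, the \emph{charge}, and $\lambda=\lambda(I)$ is a
partition. Its \emph{energy} is $|I|=|\lambda|$. We treat $I$ as a subset of
$\Z$, whose elements are \emph{particles} and whose non-elements are
\emph{holes}. By \cite[I, (1.7)]{Mac95}, the holes are the distinct integers
\begin{equation} \label{eq:holes}
  c+j-\lambda'_j\qquad(j\ge1).
\end{equation}
It is immediate from the definitions that
$|J\setminus I|-|I\setminus J|=c(J)-c(I)$. Adding a particle at $k$ changes the
energy by $k-c(I)-1$, removing one changes it by $c(I)-k$, and moving one from
$x$ to $y$ changes it by $y-x$. Writing $I\triangle J$ for the symmetric
difference, put
\[
  \sgn(I,J)=\prod_{k\in I\triangle J}(-1)^{\#\{m\in I\cap J\,:\,m>k\}}.
\]

Let $F$ be the complex vector space with the monomials as an orthonormal basis.
The wedging and contracting operators are
\begin{equation} \label{eq:psi}
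\begin{aligned}
  \psi(k)I&=\sgn(I,J)\,J &&\text{if } k\notin I \text{ and } J=I\cup\{k\},\\
  \psi(k)^*I&=\sgn(I,J)\,J &&\text{if } k\in I \text{ and } J=I\setminus\{k\},
\end{aligned}
\end{equation}
and are zero on the remaining monomials. Letting them act in the $l$th factor of
$\mathbf{F}=F^{\otimes r}$ gives operators with
\begin{equation} \label{eq:cliff}
\begin{gathered}
  \{\psi^l(n),\psi^l(m)^*\}=\delta_{nm}\id,\qquad
  \{\psi^l(n),\psi^l(m)\}=\{\psi^l(n)^*,\psi^l(m)^*\}=0,\\
  [\psi^l(n),\psi^k(m)]=[\psi^l(n),\psi^k(m)^*]=[\psi^l(n)^*,\psi^k(m)^*]=0
  \quad(k\ne l).
\end{gathered}
\end{equation}
These relations define the \emph{$r$-colored Clifford algebra} $\Cl$. The tuples
$\bI=(I^1,\dots,I^r)$ are an orthonormal basis of $\mathbf{F}$. Those with charge
$\bc(\bI)=(c(I^\alpha))_\alpha$ equal to $\bc$ and energy
$|\bI|=\sum_\alpha|I^\alpha|$ equal to $n$ span a subspace $\mathbf{F}^\bc_n$.

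\subsection{Bosons in terms of particles}

Write $s_I=q^{c(I)}s_{\lambda(I)}$ and
$s_\bI=s_{I^1}\otimes\dots\otimes s_{I^r}$. The next lemma is the
Murnaghan--Nakayama rule, with its usual proof \cite[I.3, Example~11]{Mac95}.

\begin{lemma} \label{lem:MN}
For $n\ne0$ we have $p(n)s_I=\frac{1}{|n|}\sum_J\sgn(I,J)\,s_J$, summed over the
monomials $J$ obtained from $I$ by moving one particle $x$ to a hole $x-n$.
\end{lemma}

\begin{proof}
By adjointness we may take $n=-m<0$. In $N\ge|I|+m$ variables, $s_{\lambda(I)}$
is an alternant divided by the Vandermonde determinant, and the exponents in the
alternant are $i_1,\dots,i_N$ up to a common shift. Multiplication by $p_m$ gives
the sum of the $N$ alternants in which one exponent is raised by $m$. Such a term
is zero if two exponents agree. Otherwise, sorting the exponents gives a factor
$-1$ for each particle passed, that is, $\sgn(I,J)$. No move is missed, since
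$i_k+m=i_{k-m}$ for $k>N$.
\end{proof}

\section{Framed sheaves and equivariant cohomology} \label{sec:moduli}

\subsection{The moduli space and its fixed points}

Let $V=\C^n$ and $W=\C^r$. By \cite[Theorem~2.1]{Nak99}, the moduli space
$\M(r,n)$ of framed torsion-free sheaves on $\mathbb{P}^2$ with rank $r$ and
$c_2=n$ is the smooth variety of $GL(V)$-orbits of quadruples
\[
  A,B\in\End V,\quad i\in\Hom(W,V),\quad j\in\Hom(V,W),\qquad [A,B]+ij=0,
\]
that are \emph{stable}: no proper subspace of $V$ contains $\im i$ and is
preserved by $A$ and $B$. It carries tautological bundles, also called $V$ and
$W$. For $\bc\in\Z^r$, we write $\M_\bc(r,n)$ for this variety with the action
\[
  (e,t)\cdot(A,B,i,j)=(tA,\ t^{-1}B,\ ie^{-1}t^{-\bc},\ et^{\bc}j)
\]
of $T=(\C^*)^r\times\C^*$, where $t^\bc=(t^{c^1},\dots,t^{c^r})$.

We identify a virtual $T$-module with its character, a Laurent polynomial in
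$e_1,\dots,e_r,t$. A star on a Laurent polynomial inverts all the variables. The
first Chern classes of $e_\alpha$ and $t$ are denoted $b_\alpha$ and $\epsilon$.

The fixed points of $\M_\bc(r,n)$ are indexed by the tuples $\bI$ of charge $\bc$
and energy $n$, and the tautological fibers at $\bI$ are
\begin{equation} \label{eq:taut}
  W=\sum_\alpha e_\alpha t^{c^\alpha},\quad
  V=\sum_\alpha e_\alpha t^{c^\alpha}Q_{\lambda(I^\alpha)},\qquad
  \text{where } Q_\lambda=\sum_{(i,j)\in\lambda}t^{j-i}.
\end{equation}
See \cite[Proposition~2.9 and the proof of Theorem~2.11]{NY05}, with $t_1=t$,
$t_2=t^{-1}$ and $e_\alpha$ replaced by $e_\alpha t^{c^\alpha}$.

\subsection{The space $\mathbf{A}$}

For monomials $I,J$ with partitions $\lambda,\mu$, define
\[
  H(I,J)=t^{c(I)-c(J)}\sum_{(i,j)\in\lambda}t^{\lambda_i-j+\mu'_j-i+1}.
\]
The exponents inside the sum are the relative hook lengths, and they are
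positive if $I=J$. Following \cite{LS10}, put
\begin{equation} \label{eq:halves}
  \T^+_\bI=\sum_{\alpha,\beta}e_\alpha e_\beta^{-1}H(I^\alpha,I^\beta),\qquad
  \T^-_\bI=(\T^+_\bI)^*.
\end{equation}
Neither module has a trivial weight, and their Euler classes satisfy
$e_T(\T_\bI^+)=(-1)^{r|\bI|}e_T(\T_\bI^-)$. Their sum is the tangent space at
$\bI$. This is \cite[Theorem~2.11]{NY05}, and it is reproved in
Section~\ref{sec:rank-r}.

Let $\mathcal{H}^*_T$ denote equivariant cohomology with scalars extended to the
field $\C(b_1,\dots,b_r,\epsilon)$, and let $\int$ denote integration by
localization. If $\iota_\bI$ is the inclusion of the fixed point $\bI$, then
$\int\iota_{\bI*}(1)\cup a=a|_\bI$. By the localization theorem, the classes
\[
  [\bI]=\iota_{\bI*}(1)/e_T(\T_\bI^-)\in\mathcal{H}^{2rn}_T(\M_\bc(r,n))
\]
are a basis of $\mathcal{H}^*_T(\M_\bc(r,n))$. Since
$[\bI]|_\bJ=\delta_{\bI,\bJ}\,e_T(\T^+_\bI)$, they are orthonormal for the form
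$\langle a,b\rangle=(-1)^{rn}\int a\cup b$. Let $A_\bc(r,n)$ be their $\C$-span,
and let $\mathbf{A}$ be the orthogonal direct sum of all the $A_\bc(r,n)$.

\subsection{Classes as operators}

A localized class $\xi$ on $\M_\bc(r,n_1)\times\M_\bd(r,n_2)$ acts from the
cohomology of the first factor to that of the second by the rule
$\langle\xi a,b\rangle=(-1)^{rn_2}\int(a\otimes b)\cup\xi$. Taking $a=[\bI]$ and
$b=[\bJ]$ gives
\begin{equation} \label{eq:coefficient}
  \xi[\bI]=\sum_\bJ
  \frac{\xi|_{(\bI,\bJ)}}{e_T(\T_\bI^-)\,e_T(\T_\bJ^+)}\,[\bJ].
\end{equation}

\section{The geometric operators} \label{sec:operators}

The definitions and theorems of this section are those of
\cite[Section~3]{LS10}.

\subsection{The bundle $\K$}

On $\M_\bc(r,n_1)\times\M_\bd(r,n_2)$, with subscripts indicating the factor,
there is a $T$-equivariant complex
\begin{equation} \label{eq:complex}
  \Hom(V_1,V_2)\xrightarrow{\ \sigma\ }
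  \begin{matrix}(t+t^{-1})\Hom(V_1,V_2)\\
  \oplus\,\Hom(W_1,V_2)\oplus\Hom(V_1,W_2)\end{matrix}
  \xrightarrow{\ \tau\ }\Hom(V_1,V_2),
\end{equation}
with maps
\begin{align*}
  \sigma(\zeta)&=(\zeta A_1-A_2\zeta,\ \zeta B_1-B_2\zeta,\ \zeta i_1,\ -j_2\zeta),\\
  \tau(C,D,f,g)&=A_2D-DA_1+CB_1-B_2C+fj_1+i_2g.
\end{align*}
A map $V_1\to V_2$ killed by $\sigma$, or a map $V_2\to V_1$ orthogonal to
$\im\tau$ under the trace pairing, has a kernel that contains $\im i$ and is
preserved by $A$ and $B$. By stability such a map is zero. So $\sigma$ is
injective, $\tau$ is surjective, and
\[
  \K=\K_{\bc,\bd}(r,n_1,n_2)=\ker\tau/\im\sigma
\]
is a vector bundle of rank $r(n_1+n_2)$. We write $c_{\mathrm{top}}$ and
$c_{\mathrm{top}-1}$ for its equivariant Chern classes of index $r(n_1+n_2)$ and
$r(n_1+n_2)-1$. Below, an operator with target $\M_\bd(r,n_2)$ is zero if
$n_2<0$.

\subsection{Clifford operators}

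Let $1_l$ be the $l$th standard basis vector of $\Z^r$.

\begin{definition} \label{def:cliff}
For $n\in\Z$, the \emph{geometric Clifford operators} act on
$\mathcal{H}^{2rk}_T(\M_\bc(r,k))$ by
\begin{align*}
  \Psi^l(n)&=c_{\mathrm{top}}\big(\K_{\bc,\bc+1_l}(r,k,k+n-c^l-1)\big),\\
  \Psi^l(n)^*&=c_{\mathrm{top}}\big(\K_{\bc,\bc-1_l}(r,k,k-n+c^l)\big).
\end{align*}
\end{definition}

\begin{theorem}[Licata--Savage] \label{thm:cliff}
The operators $\Psi^l(n)$ and $\Psi^l(n)^*$ preserve $\mathbf{A}$ and satisfy
\eqref{eq:cliff}, so they make $\mathbf{A}$ a $\Cl$-module. The linear map
$[\bI]\mapsto\bI$ is an isometric isomorphism of $\Cl$-modules
$\mathbf{A}\to\mathbf{F}$, and it carries $A_\bc(r,n)$ onto $\mathbf{F}^\bc_n$.
\end{theorem}

\subsection{Heisenberg operators}

For $n_1\ne n_2$, let $\gamma^l$ be the localized class of degree two on
$\M_\bc(r,n_1)\times\M_\bc(r,n_2)$ determined by
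\[
  \gamma^l|_{(\bI,\bJ)}=\begin{cases}
  \epsilon&\text{if $l$ is the least color with $|I^l|\ne|J^l|$},\\
  0&\text{otherwise}.\end{cases}
\]

\begin{definition} \label{def:heis}
For $n\in\Z$, the \emph{geometric Heisenberg operators} act on
$\mathcal{H}^{2rk}_T(\M_\bc(r,k))$ by
\[
  P^l(n)=\begin{cases}
  \gamma^l\cup c_{\mathrm{top}-1}\big(\K_{\bc,\bc}(r,k,k-n)\big)&n<0,\\
  c^l\,c_{\mathrm{top}}\big(\K_{\bc,\bc}(r,k,k)\big)&n=0,\\
  -\gamma^l\cup c_{\mathrm{top}-1}\big(\K_{\bc,\bc}(r,k,k-n)\big)&n>0.
  \end{cases}
\]
\end{definition}

\begin{theorem}[Licata--Savage] \label{thm:heis}
The operators $P^l(n)$ preserve $\mathbf{A}$ and satisfy \eqref{eq:heis}, so they
make $\mathbf{A}$ an $\mathfrak{s}$-module on which the central element acts as
$\id$. The linear map $[\bI]\mapsto s_\bI$ is an isometric isomorphism of
$\mathfrak{s}$-modules $\mathbf{A}\to\mathbf{B}$, and it carries $A_\bc(r,n)$
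onto $\mathbf{B}^\bc_n$.
\end{theorem}

\section{Proof of Theorems~\ref{thm:cliff} and~\ref{thm:heis}} \label{sec:proof}

\subsection{Notation}

For a virtual $T$-module $X=\sum_w m_w w$, with $w$ running over the weights, let
\[
  \eu(X)=\prod_{w\ne1}c_1(w)^{m_w}
\]
be its Euler class with the trivial weights left out. This function turns sums
into products. Since $c_1(w^{-1})=-c_1(w)$,
\begin{equation} \label{eq:cancel}
  \eu(Y-Y^*)=(-1)^{\dim Y}\qquad\text{if $Y$ has no constant term}.
\end{equation}
Chern classes are elementary symmetric functions of the $c_1(w)$. So if $X$ is an
actual module with exactly $z$ trivial weights, then
\begin{equation} \label{eq:chern}
  c_{\mathrm{top}}(X)=\delta_{z,0}\,\eu(X),\qquad\text{and}\qquad
  c_{\mathrm{top}-1}(X)=\delta_{z,1}\,\eu(X)\ \text{ when } z\ge1.
\end{equation}

By \eqref{eq:taut} and \eqref{eq:complex}, the fiber of $\K$ at $(\bI,\bJ)$ is
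\begin{equation} \label{eq:fiber}
  \K_{\bI,\bJ}=\sum_{\alpha,\beta}e_\beta e_\alpha^{-1}E(I^\alpha,J^\beta),
\end{equation}
where, for monomials $I,J$ with charges $c,d$ and partitions $\lambda,\mu$,
\[
  E(I,J)=t^{d-c}\big(Q_\mu+Q_\lambda^*+(t+t^{-1}-2)Q_\lambda^*Q_\mu\big)=E(J,I)^*.
\]
We also define
\[
  \Delta(I,J)=\sum_{m\in I,\ k\notin J,\ m>k}t^{m-k},\qquad
  z(I,J)=\min\big(|I\setminus J|,\,|J\setminus I|\big).
\]
The sum is finite, since particles are bounded above and holes are bounded below.

\subsection{Combinatorics in rank one}

Part (a) of the next lemma is the known hook formula \cite{NY05,CO12}, which we
need only because the basis $[\bI]$ is normalized by hook lengths. Part (b) does
the work.

\begin{lemma} \label{lem:weights}
Let $I,J$ be monomials of charges $c,d$.
\begin{enumerate}
\item[(a)] We have $E(I,J)=H(J,I)+H(I,J)^*$.
\item[(b)] If $|c-d|\le1$, then $E(I,J)=\Delta(J,I)+z(I,J)+\Delta(I,J)^*$.
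\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda,\mu$ be the partitions of $I,J$, and put
$q_\lambda=\sum_{(i,j)\in\lambda}u^{j-1}v^{1-i}$. As Laurent series in $u^{-1}$
and $v^{-1}$,
\[
  \sum_{i\ge1}u^{\mu_i}v^{1-i}=\frac{v}{v-1}+(u-1)q_\mu,\qquad
  \sum_{j\ge1}u^{-j}v^{\lambda'_j}=\frac{1}{u-1}+\frac{v-1}{u}\,q_\lambda^*.
\]
Multiply these, and subtract the same product for two empty partitions:
\begin{equation} \label{eq:series}
  \sum_{i,j\ge1}u^{\mu_i-j}v^{\lambda'_j-i+1}-\sum_{i,j\ge1}u^{-j}v^{1-i}
  =q_\mu+\frac vu\,q_\lambda^*+\frac{(u-1)(v-1)}{u}\,q_\lambda^*q_\mu.
\end{equation}
Call this $E_{\lambda,\mu}$. The right side shows that
$E_{\lambda,\mu}=\frac vuE_{\mu,\lambda}^*$, and that $t^{d-c}E_{\lambda,\mu}$
becomes $E(I,J)$ at $u=v=t$.

(a) On the left of \eqref{eq:series}, the terms of non-negative degree in $u$ are
the terms of the first sum with $(i,j)\in\mu$. They contribute $H(J,I)$ to
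$E(I,J)$. The symmetry $E_{\lambda,\mu}=\frac vuE_{\mu,\lambda}^*$ exchanges
negative and non-negative degrees in $u$, so the remaining terms contribute
$H(I,J)^*$.

(b) Set $u=v=t$ in \eqref{eq:series} and multiply by $t^{d-c}$. The exponents in
the first sum become $(d+\mu_i-i+1)-(c+j-\lambda'_j)$, so by \eqref{eq:holes}
\[
  E(I,J)=\sum_{m\in J,\ k\notin I}t^{m-k}-\sum_{i,j\ge1}t^{d-c+1-i-j}.
\]
Every exponent in the last sum is less than $d-c$, and $d-c\le1$. Hence the part
of $E(I,J)$ of positive degree is $\Delta(J,I)$. Since $E(I,J)=E(J,I)^*$, the
part of negative degree is $\Delta(I,J)^*$. To find the constant term we may
assume, by the same symmetry, that $d\le c$. The last sum then contributes
nothing, and the first contributes $|J\setminus I|=z(I,J)$.
\end{proof}

\begin{proposition} \label{prop:rank-one}
Let $X(I,J)=E(I,J)-H(I,I)^*-H(J,J)$. Then
\[
  \eu(X(I,J))=\begin{cases}
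  \sgn(I,J)&\text{if } |I\triangle J|\le1,\\[2pt]
  \dfrac{\sgn(I,J)}{(y-x)\epsilon}
  &\text{if } I\setminus J=\{x\}\text{ and }J\setminus I=\{y\}.
  \end{cases}
\]
\end{proposition}

\begin{proof}
Comparing the terms of positive degree in the two formulas for $E(I,I)$ gives
$H(I,I)=\Delta(I,I)$. So by Lemma~\ref{lem:weights}(b),
\[
  X(I,J)=z(I,J)+\big(\Delta(J,I)-\Delta(J,J)\big)
  +\big(\Delta(I,J)-\Delta(I,I)\big)^*.
\]
The common holes of $I$ and $J$ drop out of both differences. Setting
$\chi(k)=1$ on $J\setminus I$ and $\chi(k)=-1$ on $I\setminus J$, we are left
with
\[
  X(I,J)=z(I,J)+\sum_{k\in I\triangle J}\chi(k)
  \bigg(\sum_{m\in J,\ m>k}t^{m-k}-\sum_{m\in I,\ m>k}t^{k-m}\bigg).
\]
The constant does not affect $\eu$. Each common particle $m>k$ contributes
$\pm(t^{m-k}-t^{k-m})$, and hence a factor $-1$ by \eqref{eq:cancel}. The product
of these factors is $\sgn(I,J)$. The other terms come from pairs $m>k$ in
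$I\triangle J$. In the first case there is no such pair. In the second there is
exactly one, and it contributes $-t^{y-x}$ whether $y>x$ or $x>y$.
\end{proof}

\subsection{Combinatorics in rank $r$} \label{sec:rank-r}

By \eqref{eq:halves}, \eqref{eq:fiber} and Lemma~\ref{lem:weights}(a), we have
$\K_{\bI,\bI}=\T^-_\bI+\T^+_\bI$. On the diagonal, the maps $\sigma$ and $\tau$
are the derivatives of the $GL(V)$-action and of the equation $[A,B]+ij=0$. So
$\K_{\bI,\bI}$ is the tangent space at $\bI$, which proves the claim made after
\eqref{eq:halves}.

\begin{proposition} \label{prop:rank-r}
If $I^\alpha=J^\alpha$ for all $\alpha\ne l$, then
\[
  \frac{\eu(\K_{\bI,\bJ})}{e_T(\T_\bI^-)\,e_T(\T_\bJ^+)}=\eu(X(I^l,J^l)).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weights}(a), $\K_{\bI,\bJ}-\T^-_\bI-\T^+_\bJ$ is the sum over
$\alpha,\beta$ of $e_\beta e_\alpha^{-1}$ times
\[
  \big(H(J^\beta,I^\alpha)-H(J^\beta,J^\alpha)\big)
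  +\big(H(I^\alpha,J^\beta)-H(I^\alpha,I^\beta)\big)^*.
\]
The first difference is zero unless $\alpha=l$, and the second is zero unless
$\beta=l$. The sum therefore equals $X(I^l,J^l)+Y-Y^*$, where
\[
  Y=\sum_{\beta\ne l}e_\beta e_l^{-1}\big(H(I^\beta,I^l)-H(I^\beta,J^l)\big).
\]
Both $H(I^\beta,I^l)$ and $H(I^\beta,J^l)$ have dimension $|I^\beta|$. So $Y$ has
dimension zero and no constant term, and $\eu(Y-Y^*)=1$ by \eqref{eq:cancel}.
\end{proof}

\subsection{Proofs of the theorems}

The maps $[\bI]\mapsto\bI$ and $[\bI]\mapsto s_\bI$ are bijections of orthonormal
bases that respect the gradings. It therefore suffices to show that each
geometric operator has the same matrix as its algebraic counterpart. The
invariance of $\mathbf{A}$ and the relations then follow.

For all the operators, $c(I^\alpha)$ and $c(J^\alpha)$ differ by at most one. So
by \eqref{eq:fiber} and Lemma~\ref{lem:weights}(b), the number of trivial weights
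in $\K_{\bI,\bJ}$ is
\[
  z=\sum_\alpha z(I^\alpha,J^\alpha).
\]
When $c(I^\alpha)=c(J^\alpha)$, the summand is $|I^\alpha\setminus J^\alpha|$,
which is zero only if $I^\alpha=J^\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:cliff}]
By \eqref{eq:coefficient} and \eqref{eq:chern}, the coefficient of $[\bJ]$ in
$\Psi^l(n)[\bI]$ vanishes unless $z=0$. This condition says that
$J^\alpha=I^\alpha$ for $\alpha\ne l$ and that $J^l$ is $I^l$ with one particle
added. Since $|\bJ|-|\bI|=n-c^l-1$, the particle is $n$. By
Propositions~\ref{prop:rank-one} and~\ref{prop:rank-r}, the coefficient is then
$\sgn(I^l,J^l)$. For $\Psi^l(n)^*$, the condition $z=0$ says in the same way that
one particle is removed from $I^l$. Since $|\bJ|-|\bI|=c^l-n$, this particle is
$n$, and the coefficient is again $\sgn(I^l,J^l)$. Both answers agree with
\eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
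Here $\bc(\bI)=\bc(\bJ)$, so $z=0$ only if $\bI=\bJ$. By \eqref{eq:coefficient},
\eqref{eq:chern} and the two propositions, $P^l(0)[\bI]=c^l[\bI]$, as required.

Let $n\ne0$. Then $\bI\ne\bJ$, and by \eqref{eq:chern} the coefficient of $[\bJ]$
in $P^l(n)[\bI]$ vanishes unless $z=1$. This condition says that $\bJ$ is
obtained from $\bI$ by moving a single particle from some $x$ to some $y$, and
then $y-x=|\bJ|-|\bI|=-n$. The class $\gamma^l$ restricts to $\epsilon$ if the
particle has color $l$, and to zero otherwise. In the former case the two
propositions give the coefficient
\[
  -\frac{n}{|n|}\,\epsilon\cdot\frac{\sgn(I^l,J^l)}{-n\epsilon}
  =\frac{\sgn(I^l,J^l)}{|n|}.
\]
This agrees with Lemma~\ref{lem:MN}.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

\subsection{Bosonization}

If $J$ is obtained from $I$ by moving a particle from $x$ to $y$, then
\eqref{eq:psi} gives $\psi(y)\psi(x)^*I=\sgn(I,J)\,J$. The coefficients computed
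above therefore show directly that, on $\mathbf{A}$,
\[
  P^l(n)=\frac1{|n|}\sum_{k\in\Z}\Psi^l(k-n)\Psi^l(k)^*\qquad(n\ne0).
\]
Geometrically, the factor $1/|n|$ comes from the one tangent weight that is left
without a partner in Proposition~\ref{prop:rank-one}.

\subsection{Top non-vanishing classes}

In \cite{LS10}, the Chern classes in Definitions~\ref{def:cliff}
and~\ref{def:heis} are called the top non-vanishing ones. We have specified them
by their index instead, because the theorems do not depend on non-vanishing and
it can fail. For $r=n_1=n_2=1$, the bundle $\K_{c,c\pm1}$ on $\C^2\times\C^2$ has
fiber $t^{\pm2}+1$ at the origin, so its top Chern class is zero. This is
consistent with Theorem~\ref{thm:cliff}: the monomial of charge $c$ and energy
one has a particle at $c+1$ and a hole at $c$, so it is killed by $\psi(c+1)$ and
by $\psi(c)^*$.

\end{document}
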